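# Relaxation and subdifferential of total 𝔸-variation functionals from one separation argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Meyer identified the $L^2$-relaxation of $\int_\Omega f(x,\mathbb Au)\,dx$ with a dual functional and characterised its subdifferential, under Neumann and under Dirichlet conditions. Here $\mathbb A$ is a first-order operator, and $f$ is convex, of linear growth and only measurable in $x$. We give a short proof of these theorems in full generality. A single Hahn–Banach separation shows that every affine minorant of the energy comes from a bounded matrix field. The supremum over all minorants gives the relaxation formula, and the minorants that touch give the subdifferential. The integrand and the boundary datum are never regularised, and no auxiliary problem is solved.

## 1. The theorem

### Setting

Let $\Omega\subset\mathbb R^n$ be bounded and open, with Lipschitz boundary and outer normal $\nu$. Boundary integrals are taken with respect to $\mathcal H^{n-1}$. Let $A$ be an orthogonal projection of $\mathbb M=\mathbb R^{m\times n}$, and put $\mathbb Au=A\,Du$. This is the normalisation of [13], to which every homogeneous first-order operator with constant coefficients reduces.

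Let $f:\overline\Omega\times\mathbb M\to[0,\infty)$ be Borel measurable and convex in the second variable, with
$$c_0|Ay|\le f(x,y)\le C_0(1+|Ay|),\qquad c_0,C_0>0 .$$
Since difference quotients of convex functions are monotone,
$$|f(x,y)-f(x,y')|\le C_0|A(y-y')|. \tag{1}$$
Write $f^*(x,z)=\sup_y\{z:y-f(x,y)\}$, so that $f^*\ge -C_0$. Put
$$I(p)=\int_\Omega f(x,p(x))\,dx,\qquad J(z)=\int_\Omega f^*(x,z(x))\,dx .$$

Let $H=L^2(\Omega;\mathbb R^m)$, with scalar product $\langle\cdot,\cdot\rangle$. With divergences taken row by row, define
$$\begin{aligned}
\mathcal B&=\{u\in H:\ \mathbb Au\text{ is a finite measure}\}, &
W&=\{u\in H:\ \mathbb Au\in L^1\},\\
X&=\{z\in L^\infty(\Omega;\mathbb M):\ Az=z,\ \operatorname{div}z\in H\}, &
\mathcal Z&=\{z\in X:\ J(z)<\infty\}.
\end{aligned}$$
Thus $\mathcal B=\mathrm{BV}^{\mathbb A}\cap L^2$ and $W=W^{\mathbb A,1}\cap L^2$. For $u\in\mathcal B$, let $\mathbb Au=\mathbb A^au\,dx+\mathbb A^su$ be the Lebesgue decomposition.

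For $z\in X$ and $u\in H$, the Anzellotti pairing is the distribution
$$(z,\mathbb Au)(\varphi)=-\int_\Omega\big(\varphi\,u\cdot\operatorname{div}z+z:(u\otimes\nabla\varphi)\big)\,dx,\qquad\varphi\in C_c^\infty(\Omega). \tag{2}$$
For fixed $z$ and $\varphi$, this is continuous in $u\in H$.

The statement of the theorem relies on three known facts about traces, which are also quoted in [13].

**(T1)** (Anzellotti [3, §1], applied to each row.) Each $z\in X$ has a unique normal trace $[z,\nu]\in L^\infty(\partial\Omega;\mathbb R^m)$ such that
$$\int_\Omega z:D\phi\,dx+\langle\operatorname{div}z,\phi\rangle=\int_{\partial\Omega}[z,\nu]\cdot\phi\qquad\text{for all }\phi\in C^\infty(\overline\Omega;\mathbb R^m).$$

**(T2)** (Breit–Diening–Gmeineder [6, Theorem 1.2].) Suppose that $\mathbb A$ is $\mathbb C$-elliptic, that is, $A(a\otimes\xi)\ne0$ for all nonzero $a\in\mathbb C^m$ and $\xi\in\mathbb C^n$. Then there is a linear trace $\mathrm{BV}^{\mathbb A}(\Omega)\to L^1(\partial\Omega;\mathbb R^m)$, equal to the restriction for functions continuous on $\overline\Omega$. It is continuous under strict convergence, which means $u_k\to u$ in $L^1$ and $|\mathbb Au_k|(\Omega)\to|\mathbb Au|(\Omega)$.

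**(T3)** Every $u_1\in L^1(\partial\Omega;\mathbb R^m)$ is the trace of a function in $W^{1,1}\cap L^2$. This follows from Gagliardo's construction [9], recalled in the appendix. It serves only to make the Dirichlet class nonempty.

### The two problems

We treat the Neumann case (N) and the Dirichlet case (D) together.

- **(N)** $\mathbb A$ is arbitrary. Put $\mathcal W=W$, $g=0$ and $V=C^\infty(\overline\Omega;\mathbb R^m)$.
- **(D)** $\mathbb A$ is $\mathbb C$-elliptic and $u_1\in L^1(\partial\Omega;\mathbb R^m)$. Put $\mathcal W=\{v\in W: v|_{\partial\Omega}=u_1\}$. Fix any $g\in\mathcal W$ and put $V=g+C_c^\infty(\Omega;\mathbb R^m)$.

In both cases $V$ is an affine space and $g\in V\subset\mathcal W$. **In case (N), every boundary integral containing $u_1$ is to be omitted.**

For $z\in\mathcal Z$ define
$$\begin{aligned}
L_z(w)&=\int_\Omega(z,\mathbb Aw)-J(z)+\int_{\partial\Omega}[z,\nu]\cdot(u_1-w), && w\in\mathcal B,\\
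\ell_z(w)&=-\langle\operatorname{div}z,w\rangle-J(z)+\int_{\partial\Omega}[z,\nu]\cdot u_1, && w\in H .
\end{aligned}$$
Lemma 3 shows that $(z,\mathbb Aw)$ is a finite measure, so $L_z$ is well defined. Meyer's dual functional $F$ on $H$ is
$$\text{(N)}\quad F(u)=\begin{cases}\sup_{z\in\mathcal Z}L_z(u),&u\in\mathcal B,\\+\infty,&u\notin\mathcal B,\end{cases}\qquad\qquad\text{(D)}\quad F(u)=\sup_{z\in\mathcal Z}\ell_z(u).$$
The relaxation of the energy from a class $\mathcal C\subset W$ is
$$R_{\mathcal C}(u)=\inf\Big\{\liminf_{k\to\infty}I(\mathbb Av_k):\ v_k\in\mathcal C,\ v_k\to u\text{ in }H\Big\}.$$
Meyer's relaxed functional is $R_{\mathcal W}$.

In case (N), call $z\in\mathcal Z$ *admissible* if $[z,\nu]=0$. In case (D), every $z\in\mathcal Z$ is admissible.

**Theorem 1.** *In both cases the following hold.*

**(i)** *$F=R_{\mathcal W}=R_V$ on $H$, and this functional is $+\infty$ outside $\mathcal B$.*

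**(ii)** *For $u,r\in H$ the following are equivalent.*

- *(a) $r\in\partial F(u)$.*
- *(b) There is $z\in\mathcal Z$ with $\langle r,w-u\rangle\le L_z(w)-F(u)$ for all $w\in\mathcal B$.*
- *(c) There is $z\in\mathcal Z$ with $\langle r,w-u\rangle= L_z(w)-F(u)$ for all $w\in\mathcal B$.*
- *(d) $u\in\mathcal B$, and there is an admissible $z$ with $r=-\operatorname{div}z$ and $F(u)=L_z(u)$.*

*The equivalence persists if $r=-\operatorname{div}z$ is also required in (b) and (c).*

This contains the four main theorems of [13], numbered 4.5, 4.7, 5.2 and 5.4 in its revised version. That includes their assertions on recovery sequences. Indeed, by (i) and a diagonal argument, recovery sequences can be taken in $V$. In case (N) they are therefore smooth up to the boundary, where [13] obtains $\mathbb Av_k\in L^{1+1/k}$. In case (D) they satisfy $\mathbb Av_k\in L^p$ whenever the chosen extension $g$ has $\mathbb Ag\in L^p$.

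## 2. Earlier proofs and what is new

The only proof I know at this level of generality is Meyer's [13]. It replaces $f$ by the $q$-th power of a Moreau–Yosida approximation and solves the resolvent equation of the regularised functional. It then derives uniform bounds, passes to weak limits as $q\searrow1$, and concludes by maximal monotonicity. General $L^1$ boundary data need a second limit. The relaxation formula is first obtained on the domain of $\partial F$ and then extended by further approximation. The Green formulas rest on three separate density results.

More is known for the full gradient.

- The classical theory of these flows is in the book of Andreu, Caselles and Mazón [2]. Moll [14] treated rough one-homogeneous integrands.
- The dual formula for the relaxation goes back to Bouchitté and Dal Maso [5]. Following them, Hintermüller, Holler and Papafitsoros [12, §3] give the shortest argument I know for measurable integrands. It concerns scalar functions without boundary data. They compute the conjugate of the energy from the conjugation theorem for integral functionals, Rockafellar's duality theorem for unbounded operators, and the density theory of $W_0^q(\operatorname{div})$. Their integrands are one-homogeneous, but they note that this computation does not need homogeneity.
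- Górny and Mazón [11] treat both boundary conditions for scalar functions and continuous integrands. They use Fenchel–Rockafellar duality, approximate optimality conditions, the known integral representation of the relaxation, and Anzellotti's blow-up formulas.
- Related duality arguments are due to Beck and Schmidt [4] for minimisers, and to Górny, Łasica and Matsoukas [10] for continuous integrands of variable growth.

So the use of convex duality is not new, and Theorem 1 is Meyer's apart from the better recovery sequences. The contribution is a proof of the whole theorem from two elementary lemmas. There are three simplifications.

1. We work directly with affine minorants. One separation (Lemma 2) then gives both (i) and (ii). We need no resolvent equation, no maximal monotonicity, and no compactness or semicontinuity theorem for the fields $z$.
2. We separate along the small affine space $V$. The Dirichlet datum merely translates this space, so rough data need no additional argument. The regularity of recovery sequences is automatic.
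3. One explicit mollification (Lemma 3) gives the pairing and both Green formulas. The field $z$ is never approximated.

Beyond (T1)–(T3) and basic measure theory, the proof uses two textbook facts [7, Theorems 1.6 and 1.11]:

- Two disjoint nonempty convex sets in a normed space, one of them open, are separated by a closed hyperplane.
- A proper convex lower semicontinuous function is the supremum of its continuous affine minorants.

Sections 3 and 4 contain the complete proof. Section 5 is a supplement that deduces Meyer's pointwise statements for continuous integrands.

## 3. Two lemmas

The first lemma is an elementary form of the conjugation argument of [5, 12]. Its second half is the standard way of exchanging a supremum and an integral (compare [15]).

**Lemma 2.** *Let $\ell:V\to\mathbb R$ be affine, with $\ell(v)\le I(\mathbb Av)$ for all $v\in V$. Then there are $z\in L^\infty(\Omega;\mathbb M)$ and $c\in\mathbb R$ such that $Az=z$, $J(z)\le c$ and*
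$$\ell(v)=\int_\Omega z:\mathbb Av\,dx-c\qquad\text{for all }v\in V. \tag{3}$$

*Proof.* By (1), $I$ is continuous on $L^1(\Omega;\mathbb M)$. Hence the convex set $\{(p,t):t>I(p)\}$ is open in $L^1\times\mathbb R$. It does not meet the affine set $\{(\mathbb Av,\ell(v)):v\in V\}$. Separating them gives a nonzero pair $(z,s)\in L^\infty\times\mathbb R$ with
$$\int_\Omega z:p\,dx-st\ \le\ \int_\Omega z:\mathbb Av\,dx-s\,\ell(v)\qquad\text{whenever }t>I(p),\ v\in V .$$
Letting $t\to\infty$ shows $s\ge0$. If $s=0$, then $p\mapsto\int z:p$ is bounded above on $L^1$, so $z=0$, which is excluded. We may therefore assume $s=1$.

The right-hand side is affine in $v$ and bounded below, so it is a constant $c$. This gives (3), and also
$$\int_\Omega\big(z:p-f(x,p)\big)\,dx\le c\qquad\text{for all }p\in L^1 .$$

Let $y_1=0,y_2,y_3,\dots$ be dense in $\mathbb M$, and put $\beta_k(x)=\max_{i\le k}\{z(x):y_i-f(x,y_i)\}$. Let $p(x)$ be the first $y_i$ attaining this maximum. Then $p$ is a simple function, so $\int\beta_k\le c$. Since $-C_0\le\beta_k\uparrow f^*(\cdot,z)$, monotone convergence gives $J(z)\le c$.

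Finally, for almost every $x$ we have $z(x):y\le f^*(x,z(x))+C_0<\infty$ for all $y\in\ker A$. Hence $z(x)\perp\ker A$, that is, $Az=z$. ∎

The second lemma uses the familiar inward-shifted mollifier and a cut-off argument as in [3].

**Lemma 3.** *Let $u\in\mathcal B$ and $z\in X$. Then*
$$(z,\mathbb Au)=z:\mathbb A^au\,dx+\mu,\quad\text{where $\mu$ is a measure with }|\mu|\le\|z\|_\infty|\mathbb A^su|. \tag{4}$$
*Moreover,*
$$\int_\Omega(z,\mathbb Au)+\langle\operatorname{div}z,u\rangle=\begin{cases}0&\text{if }[z,\nu]=0,\\[2pt] \int_{\partial\Omega}[z,\nu]\cdot u&\text{if $\mathbb A$ is $\mathbb C$-elliptic.}\end{cases} \tag{5}$$

*Proof.* **The mollifier.** Choose nonnegative $\psi_1,\dots,\psi_M\in C_c^\infty(\mathbb R^n)$ with $\sum_j\psi_j=1$ on $\overline\Omega$, and open balls $B_j$, such that for all small $\varepsilon>0$
$$x+\varepsilon B_j\subset\Omega\qquad\text{for every }x\in\Omega\cap\operatorname{supp}\psi_j .$$
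To arrange this, let each $\psi_j$ be supported either in $\Omega$ or in a chart where $\Omega$ lies above a $\kappa$-Lipschitz graph. In the second case take $B_j$ inside the cone $\{x_n>\kappa|x'|\}$ of that chart.

Take probability densities $\rho_j\in C_c^\infty(B_j)$ and set
$$k_j^\varepsilon(x,\xi)=\varepsilon^{-n}\rho_j\Big(\frac{\xi-x}{\varepsilon}\Big),\qquad K_\varepsilon(x,\xi)=\sum_j\psi_j(x)\,k_j^\varepsilon(x,\xi).$$
Each $k_j^\varepsilon$ is an approximate identity. Thus, for $\varphi\in C(\overline\Omega)$ and $\xi\in\Omega$,
$$\int_\Omega\varphi(x)K_\varepsilon(x,\xi)\,dx\to\varphi(\xi)\qquad(\varepsilon\to0), \tag{6}$$
and these integrals are bounded by $M\|\varphi\|_\infty$.

Put $u_j^\varepsilon=\int_\Omega k_j^\varepsilon(\cdot,\xi)u(\xi)\,d\xi$ and $u_\varepsilon=\sum_j\psi_ju_j^\varepsilon$. These functions are smooth on $\mathbb R^n$ and tend to $u$ in $H$. For $x\in\Omega\cap\operatorname{supp}\psi_j$, the kernel $k_j^\varepsilon(x,\cdot)$ is a test function on $\Omega$. The product rule therefore gives, in $\Omega$,
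$$\mathbb Au_\varepsilon=\int_\Omega K_\varepsilon(\cdot,\xi)\,d\mathbb Au(\xi)+e_\varepsilon,\qquad e_\varepsilon=\sum_jA(u_j^\varepsilon\otimes\nabla\psi_j). \tag{7}$$
Here $e_\varepsilon\to0$ in $L^2(\Omega)$, because $\sum_j\nabla\psi_j=0$ in $\Omega$. The contribution of $\mathbb A^au$ to the integral tends to $\mathbb A^au$ in $L^1(\Omega)$. For the contribution of $\mathbb A^su$ we use Fubini's theorem, (6) and dominated convergence. The result is
$$\limsup_{\varepsilon\to0}\int_\Omega\varphi\,|\mathbb Au_\varepsilon-\mathbb A^au|\,dx\le\int_\Omega\varphi\,d|\mathbb A^su|\qquad\text{for }0\le\varphi\in C(\overline\Omega). \tag{8}$$

**Proof of (4).** Since $u_\varepsilon$ is smooth and $Az=z$, we have $(z,\mathbb Au_\varepsilon)=z:Du_\varepsilon=z:\mathbb Au_\varepsilon$. By (2), the functions $\mu_\varepsilon=z:(\mathbb Au_\varepsilon-\mathbb A^au)$ converge in distributions to $\mu:=(z,\mathbb Au)-z:\mathbb A^au$. By (8),
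$$|\mu(\varphi)|\le\|z\|_\infty\int_\Omega|\varphi|\,d|\mathbb A^su|\qquad\text{for }\varphi\in C_c^\infty(\Omega).$$
The Riesz representation theorem gives (4).

**Proof of (5).** For $\varphi\in C_c^\infty(\Omega;[0,1])$, write $1=\varphi+(1-\varphi)$. By (8) and (4),
$$\limsup_{\varepsilon\to0}\Big|\int_\Omega\mu_\varepsilon\,dx-\mu(\Omega)\Big|\le2\|z\|_\infty\int_\Omega(1-\varphi)\,d|\mathbb A^su| .$$
Letting $\varphi\uparrow1$ gives $\int_\Omega z:\mathbb Au_\varepsilon\,dx\to\int_\Omega(z,\mathbb Au)$. By (T1), the left-hand side of (5) therefore equals
$$\lim_{\varepsilon\to0}\int_{\partial\Omega}[z,\nu]\cdot u_\varepsilon .$$
This proves the first case.

For the second, (8) with $\varphi=1$ gives $\limsup\|\mathbb Au_\varepsilon\|_{L^1}\le|\mathbb Au|(\Omega)$. The total variation is lower semicontinuous, so $u_\varepsilon\to u$ strictly. By (T2), the traces converge in $L^1(\partial\Omega)$. ∎

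## 4. Proof of Theorem 1

By (5),
$$L_z=\ell_z\ \text{ on }\mathcal B\qquad\text{for admissible }z. \tag{9}$$
By (4) and the definition of $f^*$,
$$L_z(v)=\int_\Omega z:\mathbb Av\,dx-J(z)\le I(\mathbb Av)\qquad\text{for }v\in\mathcal W,\ z\in\mathcal Z. \tag{10}$$
From (9) and the definition of $F$ we get, in both cases,
$$\ell_z\le F\ \text{ on }H\ \text{ for admissible }z,\qquad L_z\le F\ \text{ on }\mathcal B\ \text{ for all }z\in\mathcal Z. \tag{11}$$

**Step 1: $F\le R_{\mathcal W}\le R_V$, and $R_{\mathcal W}=+\infty$ outside $\mathcal B$.**

The second inequality holds because $V\subset\mathcal W$. If $R_{\mathcal W}(u)<\infty$, then the lower bound on $f$ shows that $\mathbb Au$ is the distributional limit of a bounded sequence in $L^1$. Hence $u\in\mathcal B$.

For the first inequality, observe that a continuous function on $H$ lying below $I(\mathbb A\,\cdot)$ on $\mathcal W$ lies below $R_{\mathcal W}$ on $H$. In case (D) this applies to each $\ell_z$, by (9) and (10), so $F\le R_{\mathcal W}$.

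In case (N), take $z\in\mathcal Z$ and $\varphi\in C_c^\infty(\Omega;[0,1])$, and apply the observation to
$$w\mapsto(z,\mathbb Aw)(\varphi)-\int_\Omega\varphi f^*(x,z)\,dx .$$
This function is continuous by (2). By (4), its value at $v\in W$ is at most $\int\varphi f(x,\mathbb Av)\,dx$, which is at most $I(\mathbb Av)$ since $f\ge0$. Letting $\varphi\uparrow1$ gives $L_z\le R_{\mathcal W}$ on $\mathcal B$. Hence $F\le R_{\mathcal W}$.

**Step 2: if $\ell=\langle r,\cdot\rangle+\alpha$ satisfies $\ell\le R_V$, then $r=-\operatorname{div}z$ and $\ell\le\ell_z$ for some admissible $z$.**

On $V$ we have $\ell\le R_V\le I(\mathbb A\,\cdot)$. Take $z$ and $c$ from Lemma 2. Subtracting (3) at $g$ from (3) at $g+\phi$ gives
$$\langle r,\phi\rangle=\int_\Omega z:D\phi\,dx\qquad\text{for all }\phi\in V-g .$$
Compactly supported $\phi$ show that $r=-\operatorname{div}z$, so $z\in\mathcal Z$. In case (N) every $\phi\in C^\infty(\overline\Omega;\mathbb R^m)$ is allowed, and (T1) gives $[z,\nu]=0$. Thus $z$ is admissible.

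The affine functions $\ell$ and $\ell_z$ have the same linear part. By (3), (10) and (9),
$$\ell(g)=\int_\Omega z:\mathbb Ag\,dx-c\le\int_\Omega z:\mathbb Ag\,dx-J(z)=\ell_z(g).$$
Hence $\ell\le\ell_z$ on $H$.

**Step 3: proof of (i).**

Extend $I(\mathbb A\,\cdot)$ from $V$ to $H$ by $+\infty$. The extension is convex, and $R_V$ is its lower semicontinuous envelope. So $R_V$ is convex, lower semicontinuous, nonnegative and finite on $V$. It is therefore the supremum of its continuous affine minorants. By Step 2 and (11), each of these lies below $F$. Thus $R_V\le F$, and Step 1 completes the proof of (i).

**Step 4: proof of (ii).**

(a)⇒(d). Since $F(g)<\infty$, condition (a) forces $F(u)<\infty$, so $u\in\mathcal B$. The function $\ell=F(u)+\langle r,\cdot-u\rangle$ lies below $F=R_V$. Step 2 and (11) give an admissible $z$ with $r=-\operatorname{div}z$ and $\ell\le\ell_z\le F$. Evaluating at $u$ gives $F(u)=\ell_z(u)=L_z(u)$.

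(d)⇒(c). By (9), for all $w\in\mathcal B$,
$$L_z(w)-F(u)=\ell_z(w)-\ell_z(u)=\langle r,w-u\rangle .$$

(c)⇒(b) is trivial. These last two implications keep the same $z$, so they preserve the condition $r=-\operatorname{div}z$.

(b)⇒(a). The inequality in (b) forces $F(u)<\infty$. By (11), it gives $\langle r,w-u\rangle\le F(w)-F(u)$ for $w\in\mathcal B$. For $w\notin\mathcal B$ this holds because $F(w)=+\infty$. ∎

In particular, $F$ is convex, lower semicontinuous and finite on the dense set $V$. As in [13], the Brezis–Kōmura theorem [8, Theorem 3.2] gives a unique solution of $-\partial_tu\in\partial F(u)$ for each initial datum in $H$. Part (ii) describes this solution at almost every time.

## 5. Supplement: continuous integrands

Assume in this section that $f$ is continuous, and that
$$f^\infty(x,y)=\lim_{x'\to x,\ t\to\infty}f(x',ty)/t$$
exists for all $(x,y)\in\overline\Omega\times\mathbb M$. We deduce the pointwise results of [13] (Propositions 4.6, 4.8, 5.3 and 5.5).

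The only additional tool is Reshetnyak's lower semicontinuity theorem [1, Theorem 2.38], which reads as follows. Let $U\subset\mathbb R^n$ be open, and let $h:U\times\mathbb R^k\to[0,\infty]$ be lower semicontinuous, and convex and positively one-homogeneous in the second variable. Then $\eta\mapsto\int_Uh(x,d\eta/d|\eta|)\,d|\eta|$ is sequentially weak\* lower semicontinuous on finite $\mathbb R^k$-valued measures.

**Corollary 4.** *Let $u\in\mathcal B$ and $\omega=d\mathbb A^su/d|\mathbb A^su|$. Then $F(u)=S(u)$, where*
$$S(u)=\int_\Omega f(x,\mathbb A^au)\,dx+\int_\Omega f^\infty(x,\omega)\,d|\mathbb A^su|+\int_{\partial\Omega}f^\infty(x,(u_1-u)\otimes\nu).$$
*For $z\in\mathcal Z$, the equality $F(u)=L_z(u)$ in (d) holds if and only if all of the following hold:*

- *$z\in\partial_yf(x,\mathbb A^au)$ almost everywhere in $\Omega$;*
- *the singular part of $(z,\mathbb Au)$ is $f^\infty(x,\omega)|\mathbb A^su|$;*
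- *in case (D), $[z,\nu]\cdot(u_1-u)=f^\infty(x,(u_1-u)\otimes\nu)$ almost everywhere on $\partial\Omega$.*

By (13) below, the last condition says that $[z,\nu]$ is a subgradient of $a\mapsto f^\infty(x,a\otimes\nu)$ at $a=u_1-u$.

*Proof.* Put $h(x,t,y)=tf(x,y/t)$ for $t>0$, and $h(x,0,y)=f^\infty(x,y)$. By the assumptions and (1), $h$ is continuous on $\overline\Omega\times[0,\infty)\times\mathbb M$. It is sublinear in $(t,y)$ and depends on $y$ only through $Ay$.

Let $(dx,\mathbb Au)=\sigma\lambda$ be the polar decomposition on $\Omega$, with $\lambda\ge0$ and $|\sigma|=1$. Then
$$h(\cdot,\sigma)\lambda=f(x,\mathbb A^au)\,dx+f^\infty(x,\omega)|\mathbb A^su| .$$
Fix $z\in\mathcal Z$.

**Interior inequality.** We have $\int_\Omega K_\varepsilon(x,\xi)\,d\xi=1$ for $x\in\Omega$. So (7), (1) and Jensen's inequality give
$$z:\mathbb Au_\varepsilon-f^*(x,z)\le f(x,\mathbb Au_\varepsilon)\le\int_\Omega K_\varepsilon(x,\xi)\,h(x,\sigma(\xi))\,d\lambda(\xi)+C_0|e_\varepsilon| .$$
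Multiply by a nonnegative $\varphi\in C_c^\infty(\Omega)$ and integrate in $x$. Let $\varepsilon\to0$, using (2) on the left. On the right, use Fubini's theorem, (6) for $x\mapsto\varphi(x)h(x,\sigma(\xi))$, and dominated convergence. We obtain
$$(z,\mathbb Au)-f^*(x,z)\,dx\le h(\cdot,\sigma)\lambda\qquad\text{as measures on }\Omega. \tag{12}$$

**Boundary inequality, in case (D).** Wherever $f^*(x,z(x))<\infty$, we have $z(x):y\le f^\infty(x,y)$ for all $y$.

Work in a chart where $\Omega=\{\tau>0\}$, with $\tau=x_n-\gamma(x')$ and $\gamma$ Lipschitz. Take $a\in\mathbb R^m$ and a smooth $\varphi\ge0$ compactly supported in the chart. Lemma 3, applied to the Lipschitz function $\varphi\,(1-\tau/\delta)_+\,a$, gives as $\delta\to0$
$$\begin{aligned}\int_{\partial\Omega}\varphi\,[z,\nu]\cdot a&=\frac1\delta\int_{\{0<\tau<\delta\}}\varphi\,z:(-a\otimes\nabla\tau)\,dx+o(1)\\&\le\frac1\delta\int_{\{0<\tau<\delta\}}\varphi\,f^\infty(x,-a\otimes\nabla\tau)\,dx+o(1).\end{aligned}$$
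The vector $-\nabla\tau=\sqrt{1+|\nabla\gamma|^2}\;\nu(x',\gamma(x'))$ does not depend on $x_n$. Since $f^\infty$ is continuous and one-homogeneous, the last expression tends to $\int_{\partial\Omega}\varphi f^\infty(x,a\otimes\nu)$. Varying $\varphi$ and using a countable dense set of vectors $a$, we get for almost every $x\in\partial\Omega$
$$[z,\nu]\cdot a\le f^\infty(x,a\otimes\nu)\qquad\text{for all }a\in\mathbb R^m. \tag{13}$$

By (12) and (13), $L_z(u)\le S(u)$, and hence $F(u)\le S(u)<\infty$. Moreover, $L_z(u)=S(u)$ exactly when (12) is an equality and, in case (D), (13) is an equality almost everywhere at $a=u_1-u$. Splitting (12) into its absolutely continuous and singular parts by (4) gives the listed conditions. It remains to show $S(u)\le F(u)$.

**Lower bound.** By Theorem 1, there are $v_k\in V$ with $v_k\to u$ in $H$ and $I(\mathbb Av_k)\to F(u)$. The measures $(1,\mathbb Av_k)\,dx$ are bounded, and they converge weakly\* in $\Omega$ to $(dx,\mathbb Au)$.

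In case (D), extend them by zero to $\mathbb R^n$. Apply (5) to $v_k$ and to $u$ with the fields $A\Phi$, where $\Phi\in C_c^\infty(\mathbb R^n;\mathbb M)$. For such fields the pairing and the normal trace are the classical ones. It follows that the extended measures converge weakly\* in $\mathbb R^n$ to
$$\Big(dx|_\Omega,\ \ \mathbb Au+A((u_1-u)\otimes\nu)\,\mathcal H^{n-1}|_{\partial\Omega}\Big).$$

Outside its domain, extend $h$ by $0$ where $(t,y)=0$ and by $+\infty$ elsewhere. The extension satisfies the hypotheses of Reshetnyak's theorem. Applying that theorem with $U=\Omega$ in case (N), and $U=\mathbb R^n$ in case (D), gives $S(u)\le\lim_k I(\mathbb Av_k)=F(u)$. ∎

## Appendix: proof of (T3)

By density, write $u_1=\sum_kb_k|_{\partial\Omega}$ with $b_k\in C^\infty(\overline\Omega;\mathbb R^m)$ and $\sum_k\|b_k\|_{L^1(\partial\Omega)}<\infty$. Let $\tau=\operatorname{dist}(\cdot,\partial\Omega)$. Fubini's theorem in Lipschitz charts gives
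$$\limsup_{\delta\to0}\frac1\delta\int_{\Omega\cap\{\tau<\delta\}}|b_k|\,dx\le C_\Omega\|b_k\|_{L^1(\partial\Omega)} .$$
The function $g_k=(1-\tau/\delta_k)_+\,b_k$ has trace $b_k$. For $\delta_k$ small enough, it satisfies
$$\|g_k\|_{W^{1,1}}+\|g_k\|_{L^2}\le C_\Omega\|b_k\|_{L^1(\partial\Omega)}+2^{-k}.$$
Thus $\sum_kg_k$ converges in $W^{1,1}\cap L^2$, and its trace is $u_1$. ∎
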